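\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Copolymer-homopolymer blends: one-dimensional global minimisers
from an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Gennip and Peletier proved that the sharp-interface energy of a diblock
copolymer-homopolymer blend has a connected global minimiser, on the real line
and on the one-dimensional torus, and they determined when this minimiser is
unique. We give a short, elementary proof of their theorem for the full range of
parameters. A change of variables turns the non-local energy into a sum of
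integrals of one quadratic polynomial, and all minimisers can be read off from
the sign of that polynomial. The proof needs no compactness, relaxation or
stationarity conditions.\\[2\jot]
\textbf{Keywords:} copolymer-homopolymer blends, Ohta-Kawasaki energy, global
minimisers, lamellar structures\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 49N99, 82D60
\end{abstract}

\section{Introduction}

\subsection{The blend energy}

Let $\Omega$ be the real line $\R$ or the torus $\T_L=\R/L\mathbb Z$. The subject
of this paper is the energy
\begin{equation}\label{eq:F}
F_1(u,v)=c_0\int_\Omega|(u+v)'|+c_u\int_\Omega|u'|+c_v\int_\Omega|v'|
  +\|u-v\|_{H^{-1}(\Omega)}^2,
\end{equation}
with $c_0,c_u,c_v\geq0$, on the set of \emph{configurations of mass $M>0$},
\[
K_1(M):=\Bigl\{(u,v)\in \mathrm{BV}(\Omega;\{0,1\})^2:\ uv=0\text{ a.e.},\
  \int_\Omega u=\int_\Omega v=M\Bigr\}.
\]
The functions $u$ and $v$ mark the regions occupied by the two halves, U and V, of
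a diblock copolymer. A homopolymer, the 0-phase, fills the rest of $\Omega$. The
first three terms charge for interfaces, while the last one keeps U and V close
to each other.

\subsection{Earlier work on blends in one dimension}

Choksi and Ren~\cite{CR} derived a density functional theory for blends that
extends the Ohta-Kawasaki model~\cite{OK}, and they found the layer widths of
connected stationary points on the torus. The global problem was solved by van
Gennip and Peletier~\cite{vGP}. Their central result
\cite[Theorems~3.7 and~3.9]{vGP}\footnote{We use the numbering of the arXiv
version.} states that for $c_u+c_v>0$ there is a global minimiser for which
$\supp(u+v)$ is connected, and it lists exactly the circumstances in which there
are other minimisers. See Xu and Du~\cite{XD} for the place of this result in the
theory of ternary systems.

The proof in~\cite{vGP}, which is the only one that we know of, has two parts.
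Existence is obtained by the direct method. A cut-and-paste construction
confines a minimising sequence, a weak limit is taken in a relaxed class, and a
perturbation argument excludes intermediate values of the limit when some of the
$c_i$ vanish. Non-uniqueness is then analysed by combining the equality cases of
the cut-and-paste construction with the stationarity conditions of~\cite{CR}.

\subsection{Results: a direct classification of the minimisers}

We compare an arbitrary configuration directly with an explicit one, without
knowing in advance that a minimiser exists.

\subsubsection{The real line}
The non-local term equals $\int w^2$, where $w'=u-v$. The function $w$ has slope
$\pm1$ in the copolymer and is constant in the homopolymer. Wherever $w$ is
monotone we use $t=w(x)$ as the variable of integration. After subtracting a
constant $m^2$ from the integrand, which the mass constraint allows, we find that
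the copolymer in a monotone piece with range $J$ contributes $\int_J(t^2-m^2)\,dt$
(Lemma~\ref{lem:identity}). This is smallest when $J=[-m,m]$. The result is a
sharp lower bound for each number of monotone pieces, together with its cases of
equality (Lemma~\ref{lem:line}). Existence and the criterion for non-uniqueness
follow by minimising over that number (Theorem~\ref{th:line}).

\subsubsection{The torus}
The same identity proves the periodic version of the theorem
(Theorem~\ref{th:torus}). Here $w$ need not vanish in the homopolymer, and
one further function of one real variable has to be minimised.

\subsection{Related work: pure melts}

Without homopolymer, $w$ is a sawtooth function. Describing the energy in terms of
this function is classical; see M\"uller~\cite{Mu} and Alberti and
M\"uller~\cite{AM}. Periodicity of one-dimensional sharp-interface minimisers is
proved in~\cite{RW} and, by a direct computation, in~\cite{FL}. The substitution
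$t=w(x)$ is familiar from the work of Modica and Mortola~\cite{MM}.

The closest argument to ours is Reggiani's calibration~\cite{Re} for lamellae in
pure melts in higher dimensions. It also compares the squared field with its
squared optimal amplitude, and our inequality~\eqref{eq:Q} is a one-dimensional
form of that idea. What we add is the observation that this comparison also
controls the homopolymer, whatever the order of the three phases, and that its
cases of equality contain the whole theorem of~\cite{vGP}.

The optimal structures themselves are not new. Their widths come
from~\cite{CR,vGP}. The operations of splitting a layer at a zero of $w$, and of
moving homopolymer to a place where $|w|$ is smaller, are taken from~\cite{vGP}.
No result of any of these papers is assumed below.

\section{Preliminary definitions}

\subsection{Problem setting}

The mass $M$ is fixed throughout, and a \emph{global minimiser} is a minimiser of
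$F_1$ on $K_1(M)$. On the torus we assume that $M<L/2$.

A $\mathrm{BV}$ function of one variable with values in $\{0,1\}$ has finitely
many jumps. Every configuration therefore divides $\Omega$ into finitely many
maximal intervals of constant phase, the \emph{U-}, \emph{V-} and
\emph{0-blocks}. A U- or V-block is \emph{internal} if neither of its neighbours
is a 0-block. The configuration is \emph{connected} if $\supp(u+v)$ is connected.
By~\eqref{eq:F}, a U-0, V-0 or U-V interface costs, respectively,
\[
d_{u0}:=c_u+c_0,\qquad d_{v0}:=c_v+c_0,\qquad d_{uv}:=c_u+c_v .
\]

By definition $\|u-v\|_{H^{-1}}^2=\int(u-v)\phi$, where $\phi$ is the convolution
of $u-v$ with the Green's function of $-d^2/dx^2$ on $\Omega$. We call
$w:=-\phi'$ the \emph{field}. It is the primitive of $u-v$ that has compact
support (on $\R$) or zero mean (on $\T_L$). Integration by parts gives
\[
\|u-v\|_{H^{-1}(\Omega)}^2=\int_\Omega w^2 .
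\]

\subsection{Runs and gaps}

On $\R$ we call the union of the two unbounded 0-blocks the \emph{exterior}. On
$\T_L$ we select one 0-block as the exterior. In both cases $w$ has a constant
value $b$ on the exterior, and on $\R$ this value is zero. All other 0-blocks are
called \emph{gaps}. Thus a configuration is connected exactly when it has no gaps.

The complement of the exterior is an interval. List its U- and V-blocks from left
to right, skipping the gaps, and cut the list wherever the phase changes. We call
the pieces \emph{runs} and number them $0,\dots,n$; note that $n\geq1$. For example,
\[
\underbrace{\mathrm{U\,0\,U}}\ \underbrace{\mathrm{V}}\ 0\
\underbrace{\mathrm{U}}\ \underbrace{\mathrm{V\,0\,V}}
\qquad\text{has } n=3 .
\]
We write $k,l\in\{u,v\}$ for the phases of the first and the last run, so that
$k=l$ if and only if $n$ is even. The field is non-decreasing along a U-run and
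non-increasing along a V-run. Its range along run $j$ is a compact interval $J_j$,
whose length is the total width of the U- or V-blocks in that run.

Finally, the \emph{price} of a gap $g$ is the interfacial energy that would be
saved by closing it:
\[
\pi(g):=\begin{cases}
2d_{u0}&\text{if $g$ lies inside a U-run},\\
2d_{v0}&\text{if $g$ lies inside a V-run},\\
d_{u0}+d_{v0}-d_{uv}=2c_0&\text{if $g$ lies between two runs}.
\end{cases}
\]
All prices are non-negative.

\section{Global minimisers in one dimension}

\subsection{An energy identity}

\begin{lemma}\label{lem:identity}
Let $m>0$ and put $Q(J):=\int_J(t^2-m^2)\,dt$. Every $(u,v)\in K_1(M)$ satisfies
\begin{equation}\label{eq:identity}
F_1(u,v)=d_{k0}+d_{l0}+n\,d_{uv}+2Mm^2+\sum_{j=0}^nQ(J_j)
  +\int_{\{u+v=0\}}w^2+\sum_{\text{gaps }g}\pi(g).
\end{equation}
\end{lemma}

\begin{proof}
With all gaps closed, the interfaces would cost $d_{k0}+d_{l0}+nd_{uv}$, and each
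gap adds its price. Along run $j$ the field is monotone and $|w'|=u+v$. The
substitution $t=w(x)$ therefore shows that the integral of $(w^2-m^2)(u+v)$ over
this run is $Q(J_j)$. Summing over $j$ gives
$\int_{\{u+v=1\}}w^2=2Mm^2+\sum_jQ(J_j)$.
\end{proof}

Since $t^2-m^2$ is negative for $|t|<m$ and positive for $|t|>m$, every compact
interval $J$ satisfies
\begin{equation}\label{eq:Q}
Q(J)\geq-\tfrac43m^3,\qquad\text{with equality exactly for }J=[-m,m].
\end{equation}
For the same reason, if $0$ is an endpoint of $J$, then
\begin{equation}\label{eq:Qhalf}
Q(J)\geq-\tfrac23m^3,\qquad\text{with equality exactly for }
J=[0,m]\text{ and }J=[-m,0].
\end{equation}

\subsection{Existence and non-uniqueness on $\R$}

For $n\geq1$ and $k\in\{u,v\}$, let the \emph{stack} $S_n^k$ be the connected
configuration that starts with phase $k$ and consists of $n+1$ alternating U- and
V-blocks of widths
\[
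m,\ 2m,\ \dots,\ 2m,\ m,\qquad\text{where }m=M/n .
\]
We do not distinguish between translates. A \emph{free splitting} of a stack is
obtained by inserting gaps, of any lengths, at the midpoints of one or more
internal blocks. A U-block may be used for this only if $d_{u0}=0$, and a V-block
only if $d_{v0}=0$.

\begin{lemma}\label{lem:line}
A configuration on $\R$ with $n+1$ runs, the first of phase $k$ and the last of
phase $l$, satisfies
\begin{equation}\label{eq:E}
F_1(u,v)\geq E_n^k:=d_{k0}+d_{l0}+n\,d_{uv}+\frac{2M^3}{3n^2}.
\end{equation}
Equality holds if and only if $(u,v)$ is $S_n^k$ or a free splitting of $S_n^k$.
\end{lemma}

\begin{proof}
Take $m=M/n$ in~\eqref{eq:identity}. Since $b=0$, both $J_0$ and $J_n$ have $0$ as
an endpoint. Applying~\eqref{eq:Qhalf} to these two intervals and~\eqref{eq:Q} to
the other $n-1$, we get
\begin{equation}\label{eq:sum}
2Mm^2+\sum_{j=0}^nQ(J_j)\geq 2Mm^2-\tfrac43nm^3=\frac{2M^3}{3n^2}.
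\end{equation}
The last two terms of~\eqref{eq:identity} are non-negative, so~\eqref{eq:E}
follows.

Equality holds in~\eqref{eq:sum} exactly when $w$ goes from $0$ to $\pm m$ along
the first run, crosses $[-m,m]$ along each intermediate run, and returns to $0$
along the last. This says that closing the gaps produces $S_n^k$. For equality
in~\eqref{eq:E}, every gap must in addition have $w=0$ and zero price. The first
of these conditions says that the gap sits at the midpoint of an internal block
of $S_n^k$, and the second that this block may be used in a free splitting.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{vGP}}]\label{th:line}
Let $\Omega=\R$, $d_{uv}>0$ and $M>0$.
\begin{enumerate}
\item There is a connected global minimiser of mass $M$.
\item It fails to be the only global minimiser, up to translation and mirroring,
if and only if at least one of the following holds:
  \begin{enumerate}
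  \item[(a)] another connected configuration of mass $M$, not obtained from it by
  translation or mirroring, has the same energy;
  \item[(b)] $d_{u0}=0$ and some global minimiser has an internal U-block, or
  $d_{v0}=0$ and some global minimiser has an internal V-block.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $E_n^k\geq nd_{uv}\to\infty$, there is a smallest one among the numbers
$E_n^k$. Call the stacks that have this energy \emph{optimal}. By
Lemma~\ref{lem:line}, the global minimisers are exactly the optimal stacks and
their free splittings. This proves part~1.

Condition (a) says that there is a second connected minimiser. It remains to show
that (b) holds if and only if there is a disconnected one. A disconnected
minimiser is a free splitting of an optimal stack, and that stack is a minimiser
as required in~(b). Conversely, a minimiser as in~(b) is either disconnected
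already, or it is an optimal stack that admits a free splitting.
\end{proof}

\subsection{Excursion: the torus}

Put $Z:=L-2M>0$; this is the total length of the 0-blocks. There are two families
of candidates.

For even $n$ we place $S_n^k$ on $\T_L$, and likewise those of its free
splittings whose total length is less than $L$. On $\R$ the field of such a
configuration consists of $n$ congruent triangles of alternating sign. It has
integral zero, so it is also the field on $\T_L$, and the energy is still $E_n^k$.

For odd $n$, define $m>\beta>0$ by
\begin{equation}\label{eq:mbeta}
nm+\beta=M,\qquad m^2-\beta^2=Z\beta .
\end{equation}
There is exactly one solution, because $n\sqrt{\beta^2+Z\beta}+\beta$ increases
continuously from $0$ to $\infty$ with $\beta$. Let the \emph{polar stack} $P_n$ be
the connected configuration UV\dots UV with $n+1$ blocks of widths
\[
m+\beta,\ 2m,\ \dots,\ 2m,\ m+\beta .
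\]
Its mass is $nm+\beta=M$. The primitive of $u-v$ that equals $-\beta$ on the
0-block rises to $m$, oscillates between $m$ and $-m$, and finally descends from
$m$ to $-\beta$. Its integral is $m^2-\beta^2-Z\beta=0$, so it is the field of $P_n$.

\begin{lemma}\label{lem:torus}
Let $(u,v)$ be a configuration on $\T_L$.
\begin{enumerate}
\item If some 0-block has the same phase $k$ on both sides, then there is an even
$n$ such that $F_1(u,v)\geq F_1(S_n^k)$, with equality exactly when $(u,v)$ is
$S_n^k$ or a free splitting of it.
\item Otherwise there is an odd $n$ such that $F_1(u,v)\geq F_1(P_n)$, with
equality exactly when $(u,v)$ is $P_n$ or its mirror image.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose that 0-block as the exterior. Then $l=k$ and $n$ is even. The intervals
$J_0$ and $J_n$ lie on opposite sides of their common endpoint $b$, so~\eqref{eq:Q}
gives
\[
Q(J_0)+Q(J_n)=Q(J_0\cup J_n)\geq-\tfrac43m^3 .
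\]
With $m=M/n$ we obtain~\eqref{eq:sum} and~\eqref{eq:E} as before. Equality
requires the integral in~\eqref{eq:identity} to vanish, so that $b=0$. From there
on the proof of Lemma~\ref{lem:line} applies unchanged.

2. Choose as the exterior a 0-block on which $|w|$ is smallest. Then $n$ is odd,
and after mirroring we may assume that $k=u$ and $l=v$. Take $m$ and $\beta$
from~\eqref{eq:mbeta}. Both $J_0$ and $J_n$ now have $b$ as their left endpoint,
and therefore
\begin{equation}\label{eq:h}
\int_{\{u+v=0\}}w^2+Q(J_0)+Q(J_n)\ \geq\
Zb^2-2\int_b^\infty(m^2-t^2)_+\,dt\ =:\ h(b).
\end{equation}
The function $\frac12h'(b)=Zb+(m^2-b^2)_+$ is strictly increasing for $b\leq0$,
positive for $b\geq0$, and zero at $b=-\beta$. Hence $-\beta$ is the unique
minimum point of $h$. Inserting~\eqref{eq:h} into~\eqref{eq:identity}, and
using~\eqref{eq:Q} for the remaining runs, we find
\[
F_1(u,v)\geq d_{u0}+d_{v0}+n\,d_{uv}+2Mm^2-\tfrac43(n-1)m^3+h(-\beta).
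\]
For $P_n$ every estimate used is an equality, so the right-hand side is $F_1(P_n)$.

Conversely, equality forces $b=-\beta$, $J_0=J_n=[-\beta,m]$, $J_j=[-m,m]$ for
$0<j<n$, and $|w|=\beta$ on every gap. But in the present case a gap can only lie
between two runs, where $|w|=m>\beta$. So there are no gaps, and $(u,v)$ is $P_n$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{vGP}}]\label{th:torus}
Let $\Omega=\T_L$, $d_{uv}>0$ and $0<M<L/2$. Then both statements of
Theorem~\ref{th:line} hold.
\end{theorem}

\begin{proof}
The configurations $S_n^k$ ($n$ even) and $P_n$ ($n$ odd) have energy at least
$nd_{uv}$, so their energies have a minimum. Call those that attain it optimal.
By Lemma~\ref{lem:torus} the global minimisers are, up to mirroring, the optimal
configurations and the free splittings of the optimal $S_n^k$. This proves part~1.

Part~2 now follows as on $\R$, once we know that a minimiser as in~(b) cannot be a
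polar stack. Suppose, say, that $d_{u0}=0$. The field of $P_n$ vanishes at a point
inside the first U-block. Move half of the 0-block to that point. The interfacial
energy is unchanged, and the new $u-v$ has a primitive whose squared $L^2$-norm is
$Z\beta^2/2$ less than that of the old field. Subtracting the mean of this
primitive does not increase its norm. Hence $P_n$ is not a minimiser. If
$d_{v0}=0$, use the last V-block instead.
\end{proof}

\subsection{Explicit values and the lower bound}

The proofs above also give the minimal energy. On $\R$ it is $\min_{n,k}E_n^k$. On
$\T_L$ it is the least of the numbers $E_n^k$ ($n$ even) and
\[
F_1(P_n)=d_{u0}+d_{v0}+n\,d_{uv}+\tfrac23(nm^3+\beta^3)+Z\beta^2
\qquad(n\text{ odd}),
\]
with $m$ and $\beta$ as in~\eqref{eq:mbeta}. In particular we recover the
bounds of \cite[Theorem~3.11]{vGP} for $d_{uv}>0$.

\begin{corol}
Let $\Omega=\R$ and $d_{uv}>0$. Every $(u,v)\in K_1(M)$ satisfies
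\[
F_1(u,v)\geq2\bigl(c_0+\min(c_u,c_v)\bigr)+\Bigl(\frac92\Bigr)^{1/3}d_{uv}^{2/3}M,
\]
and $M^{-1}\min_{K_1(M)}F_1\to(9/2)^{1/3}d_{uv}^{2/3}$ as $M\to\infty$.
\end{corol}

\begin{proof}
With $m=M/n$ we have $E_n^k=d_{k0}+d_{l0}+M\bigl(d_{uv}/m+\frac23m^2\bigr)$. Over
$m>0$, the expression in brackets has the minimum value $(9/2)^{1/3}d_{uv}^{2/3}$,
attained at $m_0=(3d_{uv}/4)^{1/3}$. Together with Lemma~\ref{lem:line} this gives
the inequality. The stacks with $n=\lceil M/m_0\rceil$ give the limit.
\end{proof}

\section{Discussion and conclusions}

On the real line, the theorem of van Gennip and Peletier follows from the
identity~\eqref{eq:identity} and the sign of $t^2-m^2$. On the torus one also has
to minimise the function $h$. Existence, the widths of the layers and the
possible positions of the gaps, which require separate arguments in~\cite{CR,vGP},
all come from the same estimate.

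The degenerate cases $c_0=c_u=0$ and $c_0=c_v=0$ are the most delicate ones for
the direct method, because the energy then does not bound the number of blocks.
They need no separate existence proof here. The energy still bounds the number of
\emph{runs}, and the estimate is indifferent to how finely a run is broken up by
gaps. The same degeneracy makes some gaps free of charge, and this is the source of
the continuum of minimisers in case~(b).

The argument concerns minimisers in one dimension. It does not classify general
stationary points, and it does not address the higher-dimensional bounds
of~\cite{vGP}. It would be interesting to know whether the calibration
of~\cite{Re} can be adapted to a third phase, so as to give a sharp lower bound
for blends in $\R^N$.

\begin{thebibliography}{vGP08}

\bibitem[AM01]{AM}
G.~Alberti and S.~M\"uller.
A new approach to variational problems with multiple scales.
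\emph{Comm. Pure Appl. Math.}, 54:761--825, 2001.

\bibitem[CR05]{CR}
R.~Choksi and X.~Ren.
Diblock copolymer/homopolymer blends: derivation of a density functional theory.
\emph{Physica D}, 203:100--119, 2005.

\bibitem[FL19]{FL}
R.~L. Frank and E.~H. Lieb.
Periodic energy minimizers for a one-dimensional liquid drop model.
\emph{Lett. Math. Phys.}, 109:2069--2081, 2019.

\bibitem[MM77]{MM}
L.~Modica and S.~Mortola.
Un esempio di $\Gamma^-$-convergenza.
\emph{Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem[M\"ul93]{Mu}
S.~M\"uller.
Singular perturbations as a selection criterion for periodic minimizing sequences.
\emph{Calc. Var. Partial Differential Equations}, 1:169--204, 1993.

\bibitem[OK86]{OK}
T.~Ohta and K.~Kawasaki.
Equilibrium morphology of block copolymer melts.
\emph{Macromolecules}, 19:2621--2632, 1986.

\bibitem[Reg26]{Re}
D.~Reggiani.
A calibration approach to lamellar minimizers of the Ohta--Kawasaki and Yukawa
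energies. arXiv:2612.39434, 2026.

\bibitem[RW00]{RW}
X.~Ren and J.~Wei.
On the multiplicity of solutions of two nonlocal variational problems.
\emph{SIAM J. Math. Anal.}, 31:909--924, 2000.

\bibitem[vGP08]{vGP}
Y.~van Gennip and M.~A. Peletier.
Copolymer-homopolymer blends: global energy minimisation and global energy bounds.
\emph{Calc. Var. Partial Differential Equations}, 33:75--111, 2008.
arXiv:0704.3222.

\bibitem[XD21]{XD}
Z.~Xu and Q.~Du.
On the ternary Ohta--Kawasaki free energy and its one-dimensional global
minimizers. arXiv:2111.09877, 2021.

\end{thebibliography}

\end{document}
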